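\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\e{\epsilon}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bx{\mathbf{x}}
\def\be{\mathbf{e}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\epr}{epr}
\DeclareMathOperator{\dpr}{dpr}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dgr}{dgr}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\title{Sharp bounds for the rank of biased polynomials on every subset of $\F_p$}
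\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p>d$ be a prime, let $S$ be a subset of $\F_p$, and let $\lambda$ be the largest bias on $S$ of a one-variable polynomial of degree at most $d$ that is not constant on $S$. We show that a polynomial of degree at most $d$ with bias at least $\e$ on $S^n$ has rank at most $C_d\log(1/\e)/\log(1/\lambda)$ on $S^n$. This determines the best bound in a theorem of Gowers and Karam, for every such $p$ and every $S$, up to a factor that depends only on $d$. It follows from a stronger statement: once that many variables have been suitably fixed, what remains is a constant plus a sum of only $C_d\log_p(1/\e)$ products of polynomials of lower degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Green and Tao \cite{GT} proved that a polynomial on $\F_p^n$ that is far from equidistributed can be built from boundedly many polynomials of lower degree. This paper is about the following extension of their result to restricted alphabets, due to Gowers and Karam \cite[Theorem 1.4]{GK}. We set $\omega_p=\exp(2\pi i/p)$ and, for a polynomial $P$ in $n$ variables over $\F_p$,
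\[\bias_SP=\E_{x\in S^n}\omega_p^{P(x)}.\]
The other non-trivial characters of $\F_p$ are covered by multiplying $P$ by a scalar. We always assume that $|S|\ge2$.

\begin{theorem}\label{GK theorem}
Let $p>d$ be a prime and let $S\subset\F_p$. There is a function $H_{p,d,S}$ such that every polynomial $P$ of degree at most $d$ with $|\bias_SP|\ge\e$ satisfies $\rk_SP\le H_{p,d,S}(\e)$.
\end{theorem}

To define the rank that appears here, call a polynomial \emph{reduced} if it has degree less than $|S|$ in each variable. Every polynomial $P$ agrees on $S^n$ with exactly one reduced polynomial, obtained by dividing by the polynomials $\prod_{s\in S}(x_i-s)$. Reduction increases neither the degree nor the \emph{width}, by which we mean the largest number of distinct variables in a monomial.

\begin{definition}\label{rank definition}
A \emph{$d$-product} is a product $QR$ of polynomials with $\deg Q,\deg R<d$ and $\deg Q+\deg R\le d$. Let the reduced form of $P$ have degree $e$. If $e\ge2$, then $\rk_SP$ is the least number of $e$-products whose sum agrees with $P$ on $S^n$. If $e\le1$, then $\rk_SP$ is the number of variables that occur in the reduced form.
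\end{definition}

In the notation of \cite{GK} this is $\rk_{e,S}P$, which is at least the quantity called $\rk_SP$ there.

The function $H_{p,d,S}$ in \cite{GK} comes from a double induction, and each step of it loses in both $\e$ and $p$. Gowers and Karam conjectured that one can take $H_{p,d,S}(\e)=C_{p,d,S}\log(1/\e)$ for some constant $C_{p,d,S}$ \cite[Conjecture 7.3]{GK}. The alphabet has a large effect on what this constant can be. For example, the polynomial $x_1y_1+\dots+x_my_m$ has bias $p^{-m}$ when $S=\F_p$, but its bias has modulus $\exp(-\Theta(m/p^2))$ when $S=\{0,1\}$. Our purpose is to find the correct dependence on $\e$, $p$ and $S$ together. It turns out that $p$ and $S$ matter only through a single one-variable quantity.

\begin{definition}
For $d\ge2$, let $\lambda_d(S)$ be the maximum of $|\E_{x\in S}\omega_p^{f(x)}|$ over all $f\in\F_p[x]$ of degree at most $d$ that are not constant on $S$.
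\end{definition}

For odd $p$ we have
\begin{equation}\label{lambda range}
1/p\le\lambda_d(S)<1.
\end{equation}
The upper bound is clear. The lower bound is given by a Gauss sum if $S=\F_p$, and otherwise by the identity $\sum_{t\ne0}|\E_{x\in S}\omega_p^{tx}|^2=p/|S|-1\ge1/(p-1)$.

Here is our main theorem. In this introduction $C_d$ denotes a constant that depends on $d$ and on nothing else.

\begin{theorem}\label{main theorem}
Let $d\ge2$, let $p>d$ be a prime, let $S\subset\F_p$, let $\lambda=\lambda_d(S)$ and let $0<\e<1$. If $P$ has degree at most $d$ and $|\bias_SP|\ge\e$, then
\[\rk_SP\le C_d\,\frac{\log(1/\e)}{\log(1/\lambda)}.\]
Conversely, there is such a polynomial $P$ with $\rk_SP\ge\frac12\lfloor\log(1/\e)/\log(1/\lambda)\rfloor$.
\end{theorem}

The polynomials in the converse have the form $f(x_1)+\dots+f(x_m)$. So for every alphabet these are extremal among polynomials of degree at most $d$, up to the factor $C_d$. The theorem contains the conjecture above for $p>d$, and it has the following explicit consequence.

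\begin{corollary}\label{size corollary}
Under the same hypotheses, $\rk_SP\le C_d(p/|S|)^2\log(1/\e)$.
\end{corollary}

For each size between $2$ and $p/3$ there is an alphabet for which this has the right order. Even the case $d=2$ improves on \cite{GK}, where the constant for $|S|\ge3$ has order $p^4(\log p)^2$. For most alphabets Theorem \ref{main theorem} gives much more than the corollary. By Weil's bound and Hoeffding's inequality, a random set $S$ of a given size typically has $\lambda_d(S)=O_d(\sqrt{\log p/|S|})$. Thus the constant does not grow with $p$ once $|S|$ is a large multiple of $\log p$.

We deduce Theorem \ref{main theorem} from a result that separates two sources of bias. One is the dependence of $P$ on individual variables. The other is a short decomposition into products, and the bound for its length is the same as for $S=\F_p$, however small $S$ is.

\begin{theorem}\label{structure theorem}
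Let $d,p,S,\lambda,\e$ and $P$ be as in the first part of Theorem \ref{main theorem}. Then there exist $J\subset[n]$, $b\in S^J$, $c\in\F_p$ and $d$-products $Q_1R_1,\dots,Q_rR_r$ such that
\[|J|\le C_d\,\frac{\log(1/\e)}{\log(1/\lambda)},\qquad r\le C_d\,\frac{\log(1/\e)}{\log p},\]
and $P(b,x)=c+Q_1(x)R_1(x)+\dots+Q_r(x)R_r(x)$ for every $x\in S^{[n]\setminus J}$.
\end{theorem}

In particular, if $\e>p^{-1/C_d}$ then $r=0$, so fixing the variables in $J$ makes $P$ \emph{constant} on what is left of $S^n$. No bound on the rank implies this. In that range of $\e$ it answers \cite[Question 7.4]{GK}, which asks what structure a biased polynomial has beyond bounded rank.

The proofs need less than $p>d$. The upper bounds in Theorem \ref{main theorem}, Corollary \ref{size corollary} and Theorem \ref{structure theorem} hold for every odd prime $p$ and every $d\ge2$, provided that $P$ has width less than $p$. We have not been able to remove this last hypothesis, and we return to it in Section \ref{open section}.

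\subsection{Ranks of tensors}

Let $\F$ be a finite field with algebraic closure $K$, and let $k\ge2$. We identify a tensor $T:X_1\times\dots\times X_k\to\F$ with the corresponding $k$-linear form, and write $e_i$ for the standard basis vectors. The \emph{partition rank} $\pr T$ \cite{N} is the least number of terms needed to write $T$ as a sum of products of two multilinear forms in complementary non-empty sets of the $k$ variables. Let
\[Z=\{(x_1,\dots,x_{k-1})\in K^{X_1}\times\dots\times K^{X_{k-1}}:T(x_1,\dots,x_{k-1},e_w)=0\text{ for all }w\in X_k\}.\]
The \emph{analytic rank} $\ar T$ \cite{GW} is defined by letting $|\F|^{-\ar T}$ be the density of the $\F$-points of $Z$. This density is also the bias of $T$ under the uniform distribution. The \emph{geometric rank} $\gr T$ \cite{KMZ} is the codimension of $Z$. It is independent of the ordering of the variables, subadditive, monotone under restriction and at most $\pr T$ \cite{KMZ}. In particular, deleting one element of one $X_a$ lowers it by at most $1$.

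We use two further results as black boxes. The first is due to Chen and Ye \cite{CY1}, with the uniformity in the field supplied by Moshkovitz and Zhu \cite{MZ2}.

\begin{theorem}\label{ar and gr}
Every tensor $T$ of order $k$ over a finite field satisfies $C_k^{-1}\ar T\le\gr T\le C_k\ar T$.
\end{theorem}

The second is due to Methawisal \cite[Theorem 5.1]{Me}. It states that if homogeneous polynomials of positive degree at most $k$ define a variety of codimension $g>0$, and $B$ is a positive integer, then at most $B$ of them suffice to define a variety of codimension greater than $gB/(k(g+B))$. This number is at least $\min(g,B)/2k$. Applying the result once in each of the $k$ directions gives the following.

\begin{theorem}\label{small subtensors}
If $B$ is a positive integer and $T$ is a tensor of order $k$ with $\gr T\ge B$, then $T$ has a subtensor with sides of size at most $B$ and geometric rank greater than $B/(2k)^k$.
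\end{theorem}

As in \cite{GK}, the bias of a polynomial gives information only about restrictions of its coefficient tensors to products of disjoint sets.

\begin{definition}
A \emph{box} is a product $X=X_1\times\dots\times X_k$ of pairwise disjoint subsets of $[n]$. For $T:[n]^k\to\F$, let $\dpr T$ and $\dgr T$ be the maxima of $\pr T|_X$ and $\gr T|_X$ over all boxes $X$. Let $\epr T$ be the least partition rank of a tensor that agrees with $T$ on all tuples of distinct indices.
\end{definition}

Karam \cite{K} showed that the \emph{essential} rank $\epr T$ is bounded in terms of the \emph{disjoint} rank $\dpr T$, and conjectured a linear bound. We need a linear bound whose constant is also independent of the field.

\begin{theorem}\label{completion theorem}
For every finite field $\F$ and every $T:[n]^k\to\F$ we have $\epr T\le C_k\dgr T\le C_k\dpr T$.
\end{theorem}

For a tensor supported on a box, Theorem \ref{completion theorem} amounts to the inequality $\pr T\le C_k\ar T$. That was proved recently by Chen and Ye \cite{CY2}, after polynomial bounds of Janzer \cite{J} and Mili\'cevi\'c \cite{Mi}, a linear bound over large fields of Cohen and Moshkovitz \cite{CM2}, and a quasi-linear bound of Moshkovitz and Zhu \cite{MZ1}. We do not use their theorem, but we follow the same strategy, proposed in \cite{MZ3}, of halving the rank by subtracting a tensor of comparable partition rank.

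Section \ref{geometry section} proves a sampling lemma for varieties, which is what keeps our constants free of $p$. We apply it to biased multilinear forms in Section \ref{multilinear section}, and to the proof of Theorem \ref{completion theorem} in Section \ref{completion section}. Section \ref{polynomial section} combines the two to prove the upper bounds, and Section \ref{examples section} gives the matching examples.

\section{Varieties cut out by random equations}\label{geometry section}

In this section $K$ is any algebraically closed field, and a variety is a Zariski closed subset of a finite-dimensional vector space over $K$. If $Z$ is a variety, $L$ is an affine subspace and $x\in Z\cap L$, then $\codim_x(Z,L)$ denotes the least codimension in $L$ of an irreducible subvariety of $Z\cap L$ that contains $x$. We write $\codim_xZ$ when $L$ is the whole space.

We use two standard facts \cite[Section I.7]{H}. The first is that
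\begin{equation}\label{section inequality}
\codim_x(Z,L)\le\codim_xZ.
\end{equation}
The second is B\'ezout's inequality. If $W$ is irreducible and $f$ is a polynomial of degree at most $k$ that does not vanish identically on $W$, then the components of $W\cap\{f=0\}$ have codimension $\codim W+1$, and their degrees add up to at most $k\deg W$. Replacing $W$ by these components will be called \emph{cutting $W$ by $f$}.

\subsection{Counting points}

The first lemma is a pointwise form of the Schwartz--Zippel lemma for varieties (compare \cite[Lemma 4.2]{CM1}).

\begin{lemma}\label{counting}
Let $Z\subset K^N$ be defined by polynomials of degree at most $k$. Then $Z$ has at most $k^R$ components of codimension at most $R$. Moreover, if $\Omega=\Omega_1\times\dots\times\Omega_N$, where each $\Omega_i\subset K$ has size $s$, then
\[s^{-N}\sum_{x\in Z\cap\Omega}(s/k)^{\codim_xZ}\le1.\]
\end{lemma}

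\begin{proof}
Start with the list consisting of $K^N$. As long as some member is not contained in $Z$, cut it by one of the defining polynomials. The sum of $k^{-\codim W}\deg W$ over the list never increases, and the final list includes every component of $Z$. So the same sum over the components is at most $1$, which gives the first statement.

An irreducible variety $W$ contains at most $s^{\dim W}\deg W$ points of $\Omega$. This follows by induction on $\dim W$, on intersecting $W$ with the $s$ hyperplanes given by a coordinate that is not constant on $W$. To obtain the second statement, assign each $x$ to a component through $x$ of codimension $\codim_xZ$, and sum over the components.
\end{proof}

\subsection{Sampling equations}

All random objects below take finitely many values. A random subspace $L$ of a vector space $E$ is \emph{$\sigma$-spread} if $\P[L\not\subset E']\ge\sigma$ for every proper subspace $E'$ of $E$. One example is the subspace that equals $E$ with probability $\sigma$ and is zero otherwise. The property is preserved by surjective linear maps.

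The next lemma says that a variety of small codimension that satisfies a random sample of equations satisfies almost all of them. The variety is allowed to depend on the sample. In the proof we follow a weighted count of components through a sequence of cuts, as Methawisal \cite[Section 5]{Me} does for greedily chosen equations.

\begin{lemma}\label{sampling}
Let $E_1,\dots,E_n$ be vector spaces of polynomials of degree at most $k$ on $K^N$, let $L_i\subset E_i$ be independent $\sigma$-spread subspaces, and let $R$ be a positive integer. Then the following holds with probability at least $1-2^{-R}$. For every irreducible variety $W$ of codimension at most $R$ on which all the $L_i$ vanish, the set
\[\supp W=\{i:E_i\text{ does not vanish identically on }W\}\]
has size $O_k(R/\sigma)$.
\end{lemma}

\begin{proof}
Let $\alpha=1/(4(k+1)^2)$ and $u=4R\sigma^{-1}\log(1/\alpha)$. Give an irreducible variety $V$ the weight $\alpha^{\codim V}\deg V$, and give each $i$ an independent uniformly random time $\tau(i)\in[4R]$.

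We maintain a list of irreducible varieties, starting with $K^N$ alone. For $t=1,\dots,2R$ we do two things. First, we \emph{retire} from the list every $V$ for which at most $u$ indices $i\in\supp V$ have $\tau(i)\ge t$. Secondly, we reveal the indices with $\tau(i)=t$ together with their spaces $L_i$. We cut each remaining $V$ by a polynomial from one of these spaces that does not vanish on $V$, if there is one.

Condition on what was revealed before step $t$, which determines the retirements at step $t$. If $V$ is not retired, then more than $u$ unrevealed indices belong to $\supp V$. Each of them independently supplies a cut with probability at least $\sigma/4R$. So $V$ is left uncut with probability at most $(1-\sigma/4R)^u\le\alpha$. A cut multiplies the weight by at most $k\alpha$. The expected total weight of the final list is therefore at most
\[((k+1)\alpha)^{2R}=(\alpha/4)^R.\]
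By Markov's inequality, with probability at least $1-4^{-R}$ the final list has no member of codimension at most $R$.

Suppose this happens, and let $W$ be as in the statement. At every stage $W$ lies in a listed or a retired variety, so in the end it lies in a retired variety $V$. Since $\supp W\subset\supp V$, at most $u$ elements of $\supp W$ have $\tau(i)>2R$. By symmetry, with probability at least $1-4^{-R}$ every such $W$ also has at most $u$ elements of its support with $\tau(i)\le2R$. As $2\cdot4^{-R}\le2^{-R}$, the lemma holds with the bound $2u$.
\end{proof}

\subsection{Extending a variety from a random subspace}

For multilinear equations we can sample variables as well. Let $X_1,\dots,X_\ell$ be disjoint finite sets with union $I$, let $V_a=(K^h)^{X_a}$, and let $V=V_1\times\dots\times V_\ell$. Given subspaces $L_i\subset K^h$ for $i\in I$, and a set $J\subset I$, we write
\[L(J)=\{v\in V:v_i\in L_i\text{ for every }i\in J\}.\]

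\begin{lemma}\label{extension}
Let $Z$ be the zero set of an $\ell$-linear map $F:V_1\times\dots\times V_\ell\to K^M$, let the $L_i$ be independent and $\sigma$-spread, and let $R$ be a positive integer. Then the following holds with probability at least $1-\ell2^{-R}$. For every $x\in Z\cap L(I)$ with $\codim_x(Z,L(I))\le R$ there is a set $J$ of size $O_{\ell,h,\sigma}(R)$ such that
\[\codim_x(Z,L(J))\le\codim_x(Z,L(I)).\]
\end{lemma}

\begin{proof}
Let $C$ be an integer such that the bound in Lemma \ref{sampling} for degree $\ell$ is at most $CR$, and let $R_a=(1+hC)^{a-1}R$. Put $\Lambda_a=\bigoplus_{i\in X_a}L_i$ and
\[A_a=V_1\times\dots\times V_{a-1}\times\Lambda_{a+1}\times\dots\times\Lambda_\ell.\]
For $y\in A_a$ and $v\in V_a$, write $F(y,v)$ for the value of $F$ with $v$ in position $a$. Each $v$ gives a polynomial $f_v(y,w)=w\cdot F(y,v)$ of degree at most $\ell$ on $A_a\times K^M$. Conditionally on $\Lambda_{a+1},\dots,\Lambda_\ell$, apply Lemma \ref{sampling} with parameter $R_a$ to the images under $v\mapsto f_v$ of the pairs $L_i\subset K^h$ with $i\in X_a$. With probability at least $1-\ell2^{-R}$ its conclusion holds for every $a$, and we assume that it does.

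Let $c=\codim_x(Z,L(I))\le R$. We choose sets $J_a\subset X_a$ with $|J_a|\le CR_a$ one at a time, so that
\begin{equation}\label{extension step}
\codim_x\big(Z,L(J_1\cup\dots\cup J_a\cup X_{a+1}\cup\dots\cup X_\ell)\big)\le c.
\end{equation}
The case $a=\ell$ is the lemma, and the case $a=0$ is given. Suppose that \eqref{extension step} holds for $a-1$. The subspace that occurs there has the form $A'\times\Lambda_a$, where $A'\subset A_a$ has codimension at most $hC(R_1+\dots+R_{a-1})=R_a-R$. It contains an irreducible variety $W\subset Z$ through $x$ of codimension at most $c$.

Let $B$ be the closure of the projection of $W$ to $A'$, and let $\beta$ be its codimension in $A'$. Let $\rho$ be the largest rank of $F(y,\cdot)|_{\Lambda_a}$ for $y\in B$. This rank is attained on a dense open set $B^\circ\subset B$. The kernels over $B^\circ$ form a vector bundle of codimension $\beta+\rho$ in $A'\times\Lambda_a$. Its closure contains $W$, so $\beta+\rho\le c$.

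The pairs $(y,w)$ with $y\in B^\circ$ and $w$ orthogonal to $F(y,\Lambda_a)$ also form a vector bundle. Its closure is irreducible, and has codimension at most $(R_a-R)+\beta+\rho\le R_a$ in $A_a\times K^M$. The polynomial $f_v$ vanishes on it for every $v\in\Lambda_a$. Hence there is a set $J_a$ of size at most $CR_a$ such that $f_v$ vanishes on it for every $v$ in
\[\Lambda_a'=\{v\in V_a:v_i\in L_i\text{ for every }i\in J_a\}.\]
This says that $F(y,\Lambda_a')=F(y,\Lambda_a)$ for all $y\in B^\circ$. So the kernels of $F(y,\cdot)|_{\Lambda_a'}$ over $B^\circ$ form a vector bundle of codimension $\beta+\rho\le c$ in $A'\times\Lambda_a'$. Its closure is irreducible, lies in $Z$ and contains $W$. This proves \eqref{extension step}.
\end{proof}

\section{Equidistribution of multilinear forms}\label{multilinear section}

In this section $p$ is odd and $K=\overline{\F}_p$. A probability distribution on $\F_p^h$ is \emph{admissible} if it is invariant under $v\mapsto-v$ and gives each proper subspace probability at most $h/(h+1)$. The uniform distribution is admissible.

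Gowers and Karam pass from such distributions to the uniform one by taking iterated sumsets, which costs a power of $p$ for each variable of the form. We shall instead delete a few coordinates. First we show that a random point is unlikely to lie only on small components of a multilinear variety.

\begin{lemma}\label{anticoncentration}
Let $Z$ be as in Lemma \ref{extension}, and let $y=(y_i)_{i\in I}$ have independent coordinates with admissible distributions. There is $C=C(\ell,h)$ such that for every positive integer $R$,
\[\P[y\in Z\text{ and }\codim_yZ>CR]\le2^{-R}.\]
\end{lemma}

\begin{proof}
Write $y_i=\zeta_ib_i$, where $b$ has the same distribution as $y$ and the $\zeta_i$ are independent uniform signs. The spaces $L_i=Kb_i$ are independent and $(h+1)^{-1}$-spread. Let $R'$ be a positive integer.

Fix $b$, and let $Z_b\subset K^I$ be the preimage of $Z$ under the linear surjection $\zeta\mapsto(\zeta_ib_i)$ onto $L(I)$. Then $\codim_\zeta Z_b=\codim_y(Z,L(I))$ whenever $y\in Z$. Call a sign vector $\zeta$ \emph{bad} if $\zeta\in Z_b$ and $\codim_\zeta Z_b>R'$, and let $\delta$ be the probability of this event.

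For each $a\in[\ell]$ choose independent uniform vectors $\zeta_a^1,\dots,\zeta_a^\ell\in\{\pm1\}^{X_a}$. By $\ell$ applications of Jensen's inequality, with probability at least $\delta^{\ell^\ell}$ all the vectors $(\zeta_1^{j_1},\dots,\zeta_\ell^{j_\ell})$ are bad. Let the elements $\theta_{a,j}$ of an algebraically closed extension $K'$ of $K$ be algebraically independent over $K$, and put $\tau_a=\sum_j\theta_{a,j}\zeta_a^j$. If all those vectors are bad, then $\tau=(\tau_1,\dots,\tau_\ell)$ lies in $Z_b(K')$ by multilinearity. The components of $Z_b(K')$ are defined over $K$, so any component that contains $\tau$ contains its specialization $(\zeta_1^1,\dots,\zeta_\ell^1)$. It therefore has codimension greater than $R'$.

On the other hand, the coordinates of $\tau$ are independent and uniform on sets of size $2^\ell\ge2\ell$. Lemma \ref{counting} now gives $\delta^{\ell^\ell}\le2^{-R'}$.

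Combine this with Lemma \ref{extension}. Outside an event of probability $2^{-R'/\ell^\ell}+\ell2^{-R'}$, if $y\in Z$ then there is a set $J$ of size $O_{\ell,h}(R')$ with $\codim_yZ\le R'+h|J|$. We finish by taking $R'$ to be a large multiple of $R$.
\end{proof}

\begin{proposition}\label{multilinear proposition}
Let $0<\lambda,\e<1$, and let $\mu$ be an admissible distribution on $\F_p^h$ such that $|\E_{v\sim\mu}\omega_p^{\xi\cdot v}|\le\lambda$ for all $\xi\ne0$. Let $k\ge2$, let $X_1,\dots,X_k$ be disjoint sets, and let $T$ be a $k$-linear form on $\prod_a(\F_p^h)^{X_a}$. Suppose that $|\E\,\omega_p^T|\ge\e$ when all coordinates are drawn independently from $\mu$. Then there is a set $J$ of size $O_{k,h}(\log(1/\e)/\log(1/\lambda))$ such that the restriction of $T$ to $\prod_a(\F_p^h)^{X_a\setminus J}$ has analytic rank $O_{k,h}(\log_p(1/\e))$.
\end{proposition}

\begin{proof}
Implied constants depend on $k$ and $h$. We make the variables uniform one at a time, using the following claim.

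\medskip
\noindent\textbf{Claim.} Suppose that the coordinates in $X_a$ have distribution $\mu$, that the others have admissible distributions, and that $|\E\,\omega_p^T|\ge2^{-R}$ for a positive integer $R$. Then there is $J_a\subset X_a$ of size $O(R/\log(1/\lambda))$ such that $\E\,\omega_p^T\ge2^{-O(R)}$ when the $a$th variable is instead uniform on $(\F_p^h)^{X_a\setminus J_a}$.
\medskip

To prove it, write $T=\sum_{i\in X_a}\xi_i(y)\cdot v_i$, where $v$ is the $a$th variable and $y$ stands for the others. For $G\subset X_a$ let $Z_G$ be the variety on which $\xi_i=0$ for all $i\in G$. Let $G$ omit each index independently with probability $\lambda$. Averaging over $v$ first, we find that
\[2^{-R}\le\E_y\lambda^{|\{i\,:\,\xi_i(y)\ne0\}|}=\E_G\P_y[y\in Z_G].\]
So with probability at least $2^{-R-1}$ the set $G$ satisfies $\P_y[y\in Z_G]\ge2^{-R-1}$. By Lemma \ref{anticoncentration} there is an integer $R'$, with $R+2\le R'=O(R)$, such that for each such $G$ the point $y$ lies on a component of $Z_G$ of codimension at most $R'$ with probability at least $2^{-R-2}$. By Lemma \ref{counting}, one of these components $W$ has
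\[\P_y[y\in W]\ge2^{-R-2}k^{-R'}=2^{-O(R)}.\]
Let $J_a$ be the set of $i$ for which $\xi_i$ does not vanish identically on $W$. The new bias in the claim is the probability that $\xi_i(y)=0$ for all $i\notin J_a$, which is at least $\P_y[y\in W]$.

It remains to choose $G$ so that $J_a$ is small. Let $M=\lceil\log(1/\lambda)\rceil$ and $\sigma=1-\lambda^{1/M}$, so that $M\sigma\ge\frac12\log(1/\lambda)$. We can generate $G$ by selecting each element of $X_a\times[M]$ with probability $\sigma$ and projecting to $X_a$. Let $E_{(i,j)}$ be the span of the $h$ components of $\xi_i$, and let $L_{(i,j)}$ be $E_{(i,j)}$ if $(i,j)$ is selected and zero otherwise. Lemma \ref{sampling} with parameter $R'$ fails with probability at most $2^{-R-2}$. So some $G$ as above satisfies its conclusion, and then $M|J_a|=O(R'/\sigma)$. This proves the claim.

If $\e\le1/2$, the proposition follows from $k$ applications of the claim, starting with $R=\lceil\log_2(1/\e)\rceil$. If $\e>1/2$, choose $N$ with $\e^N\le1/2$ and apply that case to the direct sum of $N$ copies of $T$. Both the number of deleted indices and the analytic rank are sums over the copies. For some copy both are at most three times their average, as required.
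\end{proof}

\section{Essential and disjoint ranks}\label{completion section}

We now prove Theorem \ref{completion theorem}. Throughout the section $\F$ has order $q$, $K=\overline{\F}$, and $\ell=k-1$.

\subsection{Deleting one set of indices for all boxes}

A \emph{colouring} of $[n]$ is an ordered partition $(X_1,\dots,X_k)$, with empty parts allowed. It is \emph{$(u,r)$-good} for $T:[n]^k\to\F$ if there is a set $J$ of size at most $u$ such that the restriction of $T$ to $\prod_a(X_a\setminus J)$ has geometric rank at most $r$. Here $J$ may depend on the colouring. The first lemma removes that dependence.

\begin{lemma}\label{deletion}
If at least a quarter of all colourings are $(u,r)$-good for $T$, then there is a set $J$ of size $O_k(u+r+1)$ such that the restriction $T'$ of $T$ to $([n]\setminus J)^k$ has $\dgr T'=O_k(r)$.
\end{lemma}

\begin{proof}
We may assume that $r$ is an integer. Let $B=2k^k(2k)^kr+1$. Take a maximal family of boxes, no two sharing an index, each with sides of size at most $B$ and geometric rank greater than $2k^kr$. Let $s$ be their number and let $J$ be the set of indices they use. By maximality and Theorem \ref{small subtensors}, $\dgr T'\le B-1=O_k(r)$.

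A random colouring splits a box $A_1\times\dots\times A_k$ of the family into $k^k$ pieces $\prod_a(A_a\cap X_{c_a})$. These are identically distributed, since the $A_a$ are disjoint. By subadditivity one of them has geometric rank greater than $2r$. So the piece $\prod_a(A_a\cap X_a)$ has this property with probability at least $k^{-k}$, and these events are independent for different boxes.

If $s$ is large in terms of $k$, then by Chebyshev's inequality more than three quarters of the colourings have at least $s/2k^k$ such pieces. One of these colourings is $(u,r)$-good. Its deleted set must contain at least $r+1$ indices from each of those pieces, so $s(r+1)\le2k^ku$. Whether or not $s$ is large, we obtain $|J|\le skB=O_k(u+r+1)$.
\end{proof}

\subsection{Eliminating variables at a point}

Fix $T:[n]^k\to\F$, a box $X$, and $z,x\in\F^{X_1}\times\dots\times\F^{X_\ell}$. For a box $B$ with $B_a\supset X_a$ for every $a$, let $V_B(z)$ be the variety of all $y\in K^{B_1}\times\dots\times K^{B_\ell}$ such that
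\begin{equation}\label{triangular system}
T(y_1,\dots,y_a,z_{a+1},\dots,z_\ell,e_w)=0\qquad(a\in[\ell],\ w\in B_k).
\end{equation}
Let $M_a$ be the matrix with entries
\[T(x_1,\dots,x_{a-1},e_i,z_{a+1},\dots,z_\ell,e_w)\qquad(w\in X_k,\ i\in X_a),\]
and let $\rho(z,x)$ be the sum of the ranks of $M_1,\dots,M_\ell$. Triangular systems of this kind underlie the local rank of \cite{MZ1}. In the next lemma we solve part of the system and take a multilinear Taylor coefficient, in the manner of \cite{CM2,MZ3,CY2}. What matters for us is that a single tensor $N$ serves for all boxes.

\begin{lemma}\label{elimination}
Suppose that $x\in V_X(z)$, let $\rho=\rho(z,x)$, and let $Y\subset[n]$ be disjoint from $X_1,\dots,X_k$. Then there is $N:Y^k\to\F$ with $\pr(T|_{Y^k}-N)\le2^k\rho$ and the following property. Let $Y_1,\dots,Y_k\subset Y$ be disjoint, let $B_a=X_a\cup Y_a$, and suppose that $x\in V_B(z)$. Then $t=\codim_xV_B(z)-\rho$ is non-negative, and
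\[\gr N|_{Y_1\times\dots\times Y_k}\le2^kt.\]
\end{lemma}

\begin{proof}
Choose an invertible submatrix of $M_a$ of largest size, with rows $U_a'\subset X_k$ and columns $U_a\subset X_a$. For $y_a\in K^{(X_a\setminus U_a)\cup Y}$ we define $\phi_a(y)=x_a+y_a+u_a(y)$ for $a=1,\dots,\ell$ in turn, where $u_a(y)\in K^{U_a}$ is the solution of
\begin{equation}\label{pivot equations}
T(\phi_1,\dots,\phi_a,z_{a+1},\dots,z_\ell,e_w)=0\qquad(w\in U_a').
\end{equation}
This is a square linear system for $u_a$. By induction on $a$, its matrix at $y=0$ is the chosen submatrix, and $u_a$ is a rational function over $\F$ that is regular at $0$ with $u_a(0)=0$.

For a rational function $f$ that is regular at $0$, and for $I\subset[\ell]$, let $[f]_I$ be the part of its Taylor series that has degree $1$ in $y_a$ for $a\in I$ and degree $0$ in the other variables. For $w\in Y$ put $f_w=T(\phi_1,\dots,\phi_\ell,e_w)$, and define
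\[N(y_1,\dots,y_\ell,e_w)=[f_w]_{[\ell]}(y)\qquad(y_1,\dots,y_\ell\in K^Y).\]
Replacing $\phi_a$ by $x_a+y_a$ one variable at a time gives
\[f_w=T(x_1+y_1,\dots,x_\ell+y_\ell,e_w)+\sum_a\sum_{i\in U_a}u_{a,i}\,g_{a,i,w},\]
where the $g_{a,i,w}$ are rational functions over $\F$ that are regular at $0$. Since $u_a(0)=0$, it follows that
\[(N-T)(y_1,\dots,y_\ell,e_w)=\sum_a\sum_{i\in U_a}\ \sum_{\emptyset\ne I\subset[\ell]}[u_{a,i}]_I\,[g_{a,i,w}]_{[\ell]\setminus I}.\]
This is a partition rank decomposition of length at most $2^k\rho$.

Now restrict $y$ to $A=\prod_{a\le\ell}K^{B_a\setminus U_a}$, and let $O\subset A$ be the open neighbourhood of $0$ on which the systems \eqref{pivot equations} are invertible. Let $V'\supset V_B(z)$ be the variety defined by the $\rho$ equations \eqref{triangular system} with $w\in U_a'$. Then $\phi$ is an isomorphism from $O$ to a neighbourhood of $x$ in $V'$: its inverse subtracts $x$ and forgets the coordinates in the sets $U_a$. So $t\ge0$. Taking $a=\ell$ in \eqref{triangular system}, we also obtain an irreducible variety $W\subset A$ through $0$, of codimension $t$, such that $f_w$ vanishes on $W\cap O$ for all $w\in Y_k$.

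Let $\mathcal R=K[\eta_1,\dots,\eta_\ell]/(\eta_1^2,\dots,\eta_\ell^2)$, and regard $A\otimes\mathcal R$ as a vector space over $K$. Let $\mathcal W^\circ$ be the set of $\mathcal R$-points of $W$ whose constant term is a smooth point of $W\cap O$. By smoothness it is a bundle of affine spaces over the set of those points, so it is irreducible and has dimension $2^\ell\dim W$. Its closure $\mathcal W$ has codimension $2^\ell t$. It contains $W\otimes1$, and hence $0$.

For $w\in Y_k$, the coefficient of $\eta_1\cdots\eta_\ell$ in $f_w$ is a regular function on the open set of points with constant term in $O$. It vanishes on $\mathcal W^\circ$, and therefore on the part of $\mathcal W$ in that open set. On the subspace
\[\Lambda=\{(\eta_1y_1,\dots,\eta_\ell y_\ell):y_a\in K^{Y_a}\},\]
whose points have constant term $0$, this function equals $N(y_1,\dots,y_\ell,e_w)$. By \eqref{section inequality}, $\mathcal W\cap\Lambda$ has codimension at most $2^\ell t$ in $\Lambda$. This gives the bound on the geometric rank.
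\end{proof}

\subsection{Finding a nearly smooth point}

To apply Lemma \ref{elimination} we need a point over $\F$ at which $t$ is small. Let $m$ be a positive integer. For a box $B$, let $Z_B$ be the variety of all tuples $\bx=(z,x^1,\dots,x^m)$ of elements of $K^{B_1}\times\dots\times K^{B_\ell}$ such that $T(z_1,\dots,z_\ell,e_w)=0$ for all $w\in B_k$ and each $x^j$ satisfies \eqref{triangular system}. Fixing $z$ and using \eqref{section inequality}, we see that
\begin{equation}\label{fibre inequality}
\sum_{j=1}^m\codim_{x^j}V_B(z)\le\codim_\bx Z_B\qquad(\bx\in Z_B).
\end{equation}

\begin{lemma}\label{good point}
Suppose that $q\ge k^{2mk}$, and let $X$ be a box with $\ar T|_X\le s$, where $s>0$. Then $Z_X$ has an $\F$-point $\bx$ such that the numbers $\rho_j=\rho(z,x^j)$ satisfy
\[\sum_j\rho_j\le3mks\qquad\text{and}\qquad\codim_\bx Z_X\le\sum_j\rho_j+6s.\]
\end{lemma}

\begin{proof}
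Let $\alpha=\ar T|_X$ and $\nu=|X_1|+\dots+|X_\ell|$. Let $\Gamma$ be the set of $\F$-points $z$ with $T(z_1,\dots,z_\ell,e_w)=0$ for all $w\in X_k$, so that $|\Gamma|=q^{\nu-\alpha}$. Choose $z\in\Gamma$ uniformly. Then choose $x_1,\dots,x_\ell$ in turn, with $x_a$ uniform in $\ker M_a\subset\F^{X_a}$. This produces a point $x\in V_X(z)$.

Each step resamples one variable conditionally on the others, so every tuple $(x_1,\dots,x_{a-1},z_a,\dots,z_\ell)$ is uniform in $\Gamma$. Each choice of the variables other than the $a$th extends to $q^{|X_a|-\rk M_a}$ elements of $\Gamma$. Hence $\E q^{\rk M_a}=q^\nu/|\Gamma|=q^\alpha$, and Jensen's inequality gives $\E\rho(z,x)\le\ell\alpha$.

Given $z$, choose $x^1,\dots,x^m$ independently in this way. Put $\Sigma=\sum_j\rho_j$ and $c=\codim_\bx Z_X$. Then $\alpha+\E\Sigma\le mks$. An outcome $\bx$ has probability $q^{-(m+1)\nu+\alpha+\Sigma}$, so Lemma \ref{counting} gives
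\[\E\,q^{-\alpha-\Sigma}(q/k)^c\le1.\]
Let $\gamma=\log_qk\le1/(2mk)$. By Jensen's inequality $(1-\gamma)\E c\le\alpha+\E\Sigma$. Thus $\E c\le2mks$, and
\[\E(c-\Sigma)\le\alpha+\gamma\,\E c\le2s.\]
Also $c-\Sigma\ge0$, by \eqref{fibre inequality} and Lemma \ref{elimination}. By Markov's inequality each of the two required bounds fails with probability at most $1/3$.
\end{proof}

\subsection{Halving the disjoint rank}

Lemma \ref{good point} controls the local codimension only inside the box $X$. If $X$ is random, then the results of Section \ref{geometry section} carry this control over to larger boxes.

\begin{proposition}\label{halving}
If $q$ is large enough in terms of $k$, then for every $T:[n]^k\to\F$ with $\dgr T=r\ge1$ there is $N:[n]^k\to\F$ such that $\pr(T-N)=O_k(r)$ and $\dgr N\le r/2$.
\end{proposition}

\begin{proof}
Let $m\ge3$ be an integer, to be chosen at the end in terms of $k$, and assume that $q\ge k^{2mk}$. By Theorem \ref{ar and gr} there is a positive integer $s=O_k(r)$ that bounds the analytic rank of $T$ on every box. Put $R=4mks$.

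\medskip
\noindent\textbf{Step 1: extending points.} Given a set $H\subset[n]$ and a colouring $A=(A_1,\dots,A_k)$ of $[n]$, let $X_a=A_a\cap H$. Call $(H,A)$ \emph{extendable} if for every $\bx\in Z_X$ with $\codim_\bx Z_X\le R$ there is $J\subset[n]\setminus H$, of size at most $C'R$, such that the box $B=\prod_a(A_a\setminus J)$ satisfies
\[\bx\in Z_B\qquad\text{and}\qquad\codim_\bx Z_B\le\codim_\bx Z_X.\]
Fix $A$, and let $H$ contain each index independently with probability $1/(k+1)$. We claim that for a suitable $C'=C'(k,m)$ the pair is extendable with probability at least $1-k2^{-R}$.

Group $z_a,x_a^1,\dots,x_a^m$ into one variable in $(K^{m+1})^{A_a}$. Every equation defining $Z_A$ is then $\ell$-linear. Condition on $X_k$ and apply Lemma \ref{extension} to the equations with $w\in X_k$, taking $L_i=K^{m+1}$ for $i\in H$ and $L_i=0$ otherwise. Outside an event of probability $\ell2^{-R}$, for every $\bx$ as above we can delete $O_{k,m}(R)$ indices from $(A_1\cup\dots\cup A_\ell)\setminus H$ and find an irreducible variety $W$ through $\bx$ that satisfies these equations and has codimension at most $\codim_\bx Z_X$ in the remaining coordinate subspace. The codimension of $W$ in the whole space is then at most an integer $R'$ with $R\le R'=O_{k,m}(R)$.

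Next apply Lemma \ref{sampling} in the whole space with parameter $R'$. For $w\in A_k$ let $E_w$ be the span of the equations with index $w$, and let $L_w$ be $E_w$ if $w\in H$ and zero otherwise. Outside an event of probability $2^{-R}$, every such $W$ satisfies the equations with index $w$ for all but $O_{k,m}(R)$ elements $w\in A_k$, and the exceptions lie outside $H$. Deleting these too proves the claim.

\medskip
\noindent\textbf{Step 2: fixing the boxes.} Choose a uniformly random partition $[n]=H_1\cup\dots\cup H_{k+1}$ and an independent random colouring $A$. Let $\pi_l$ be the probability that $(H_l,A)$ is not extendable, conditional on the partition and on the colours of the elements of $H_l$. Then $\E\sum_l\pi_l\le(k+1)k2^{-R}\le1/2$. So we can fix the partition and a colouring of each $H_l$ in such a way that, for each $l$, at least half of the colourings of $[n]\setminus H_l$ complete it to an extendable pair.

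\medskip
\noindent\textbf{Step 3: the complement of one part.} Fix $l$, let $Y=[n]\setminus H_l$, and let $X$ be the box given by the colouring of $H_l$. Take $\bx$ from Lemma \ref{good point}. It has $\codim_\bx Z_X\le3mks+6s\le R$. For each colouring of $Y$ that gives an extendable pair, let $B$ be the box from Step 1 and put $t_j=\codim_{x^j}V_B(z)-\rho_j$. These numbers are non-negative, and $\sum_jt_j\le6s$ by \eqref{fibre inequality}. So at least half of the $j\in[m]$ satisfy both
\[\rho_j\le12ks\qquad\text{and}\qquad t_j\le24s/m.\]
By averaging, some $j$ satisfies these inequalities for at least a quarter of all colourings of $Y$.

Apply Lemma \ref{elimination} to $(z,x^j)$. The resulting tensor differs from $T|_{Y^k}$ by a tensor of partition rank $O_k(s)$, and at least a quarter of the colourings of $Y$ are $(C'R,\,24\cdot2^ks/m)$-good for it. Apply Lemma \ref{deletion}, and replace by zero every entry that involves a deleted index. Each deleted index changes the tensor by partition rank at most $k$. We obtain $N_l:Y^k\to\F$ with
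\[\pr(T|_{Y^k}-N_l)=O_{k,m}(r)\qquad\text{and}\qquad\dgr N_l=O_k(r/m),\]
where the second constant does not depend on $m$.

\medskip
\noindent\textbf{Step 4: gluing.} The $(k+1)^k$ sets $H_{l_1}\times\dots\times H_{l_k}$ partition $[n]^k$. On each of them let $N$ agree with $N_l$ for some $l\notin\{l_1,\dots,l_k\}$. By subadditivity, $\pr(T-N)=O_{k,m}(r)$ and $\dgr N=O_k(r/m)$. The latter is at most $r/2$ if $m$ is large enough in terms of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion theorem}]
If $q$ is large enough, apply Proposition \ref{halving} repeatedly until the remainder $N$ has $\dgr N=0$. Then $N$ vanishes on all tuples of distinct indices. Summing a geometric series gives $\pr(T-N)=O_k(\dgr T)$.

In general, pass to an extension $\F'$ of degree $e=O_k(1)$ that is large enough. This does not change $\dgr T$. Apply to the resulting decomposition an $\F$-linear map $\psi:\F'\to\F$ with $\psi(1)=1$. If $\beta_1,\dots,\beta_e$ is a basis of $\F'$ and $f=\sum_t\beta_tf_t$ with each $f_t$ defined over $\F$, then $\psi(fg)=\sum_tf_t\,\psi(\beta_tg)$. So the length of the decomposition is multiplied by at most $e$.
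\end{proof}

\section{The polynomial case}\label{polynomial section}

We prove the upper bounds for every odd prime $p$, every $d\ge2$ and every polynomial of width less than $p$. Decoupling the variables, inducting on the width and removing products by Fourier expansion all come from \cite{GK}. The last of these loses a factor $p$ in the bias for each product. This is why we prove Theorem \ref{structure theorem} first: fixing variables loses nothing, and $O_d(\log_p(1/\e))$ products lose only a power of $\e$.

\begin{proof}[Proof of Theorem \ref{structure theorem}]
Implied constants depend only on $d$. We may assume that $P$ is reduced, and we use induction on its width $k$, which is at most $d$.

If $k\le1$, then $P=c+\sum_if_i(x_i)$. Let $J$ be the set of $i$ for which $f_i$ is not constant on $S$. Then $\e\le\lambda^{|J|}$, and the theorem holds with $r=0$.

Now let $2\le k<p$ and put $h=\min(d,|S|-1)$. For each $\be=(e_1,\dots,e_k)\in[h]^k$ with sum at most $d$, let $T_\be(i_1,\dots,i_k)$ be the coefficient of $x_{i_1}^{e_1}\cdots x_{i_k}^{e_k}$ in $P$ if the indices are distinct, and zero otherwise. The sum of the monomials of $P$ that involve $k$ variables is
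\begin{equation}\label{top part}
\frac1{k!}\sum_\be\ \sum_{i_1,\dots,i_k}T_\be(i_1,\dots,i_k)\,x_{i_1}^{e_1}\cdots x_{i_k}^{e_k}.
\end{equation}

Let $(X_1,\dots,X_k)$ be any colouring of $[n]$. Apply the Cauchy--Schwarz inequality once to each of the $k$ groups of variables. Every monomial that misses some $X_a$ cancels, and the others have exactly one variable in each $X_a$. We obtain $\e^{2^k}\le\E_{x,x'\in S^n}\omega_p^{T}$, where
\[T=\sum_\be\ \sum_{i_1\in X_1,\dots,i_k\in X_k}T_\be(i_1,\dots,i_k)\prod_{a=1}^k\big(x_{i_a}^{e_a}-(x'_{i_a})^{e_a}\big).\]
This is a $k$-linear form in the independent vectors $v_i=(x_i^e-(x_i')^e)_{e\in[h]}\in\F_p^h$. Their common distribution $\mu$ is symmetric. If $\xi\ne0$, then $f(x)=\sum_e\xi_ex^e$ takes each value at most $h$ times, and $h<|S|$. Therefore
\[\P_{v\sim\mu}[\xi\cdot v=0]\le\frac h{|S|}\le\frac h{h+1}\qquad\text{and}\qquad\E_{v\sim\mu}\omega_p^{\xi\cdot v}=\big|\E_{x\in S}\omega_p^{f(x)}\big|^2\le\lambda.\]
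So Proposition \ref{multilinear proposition} applies. The restriction of each $T_\be$ to the box is a restriction of $T$. Hence, by Theorem \ref{ar and gr}, every colouring is $(u,r)$-good for every $T_\be$, where
\[u=O\Big(\frac{\log(1/\e)}{\log(1/\lambda)}\Big)\qquad\text{and}\qquad r=O\Big(\frac{\log(1/\e)}{\log p}\Big).\]
By \eqref{lambda range} we may take $r\le u$. If $u$ were less than $1$, then every $T_\be$ would vanish, contradicting the definition of $k$. So $u\ge1$.

Apply Lemma \ref{deletion} and then Theorem \ref{completion theorem} to each $T_\be$. This gives a set $J_0$ of size $O(u)$ and tensors $T_\be'$ on $([n]\setminus J_0)^k$, of partition rank $O(r)$, that agree with $T_\be$ on tuples of distinct indices. By averaging, we can fix the variables in $J_0$ at values in $S$ so that the resulting polynomial $P_0$ has $|\bias_SP_0|\ge\e$. Substitute partition rank decompositions of the $T_\be'$ for the $T_\be$ in \eqref{top part}. The result is a sum of $s=O(r)$ $d$-products $Q_jR_j$, in which every $Q_j$ and $R_j$ has width less than $k$. Its monomials with $k$ distinct variables are exactly those of $P_0$.

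It follows that for all $\alpha,\beta\in\F_p^s$ the polynomial
\[P_{\alpha,\beta}=P_0-\sum_{j=1}^s(Q_j-\alpha_j)(R_j-\beta_j)\]
has degree at most $d$ and width less than $k$. Since $\sum_{y,z\in\F_p}\omega_p^{-yz}=p$, we have
\[\sum_{\alpha,\beta}\bias_SP_{\alpha,\beta}=p^s\bias_SP_0.\]
So some $P_{\alpha,\beta}$ has bias of modulus at least $p^{-s}\e\ge\e^{O(1)}$. Apply the inductive hypothesis to it. Adding $J_0$ to the set of fixed variables, and the restrictions of the $d$-products $(Q_j-\alpha_j)(R_j-\beta_j)$ to the decomposition, completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main theorem}]
Let $P$ be reduced and of degree $e\le d$. If $e\le1$ then $\e\le\lambda^{\rk_SP}$, and we are done. Otherwise apply Theorem \ref{structure theorem} with $e$ in place of $d$, noting that $\lambda_e(S)\le\lambda$. We can write
\[P(x)=P(b,x_{[n]\setminus J})+\sum_{j\in J}(x_j-b_j)G_j(x)\]
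with $\deg G_j<e$, so $\rk_SP\le|J|+r+1$. Since $P$ is not constant on $S^n$, we have $|J|+r\ge1$. Hence $\rk_SP\le2(|J|+r)$, and the bound follows from \eqref{lambda range}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{size corollary}]
Let $s=|S|$, and let $f$ have degree at most $d$ and be non-constant on $S$. Write $|t|$ for the distance from $t$ to the nearest multiple of $p$. Since $1-\cos(2\pi t/p)\ge8|t|^2/p^2$,
\[1-\big|\E_{x\in S}\omega_p^{f(x)}\big|^2\ge8p^{-2}\,\E_{x,y\in S}|f(x)-f(y)|^2.\]
If $s<4d$, then $f(x)\ne f(y)$ with probability at least $1/4d$. If $s\ge4d$, then at most $s/2d$ residues have $|t|<s/8d$. As $f$ takes each value at most $d$ times, in this case $|f(x)-f(y)|\ge s/8d$ with probability at least $1/2$. In both cases the right-hand side is at least $s^2/(8d^3p^2)$. Therefore $\log(1/\lambda)\ge(1-\lambda^2)/2\ge s^2/(16d^3p^2)$.
\end{proof}

\section{Optimality of the bounds}\label{examples section}

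\begin{proof}[Proof of the lower bound in Theorem \ref{main theorem}]
Let $f$ be a reduced polynomial that attains $\lambda_d(S)$, and let $e$ be its degree, so that $1\le e<|S|\le p$. Let $m=\lfloor\log(1/\e)/\log(1/\lambda)\rfloor$, which we may assume is positive, and let $P=f(x_1)+\dots+f(x_m)$. Then $|\bias_SP|=\lambda^m\ge\e$. If $e=1$ then $\rk_SP=m$.

If $e\ge2$, suppose that $P$ agrees on $S^m$ with a sum of $r$ $e$-products. That sum has degree less than $|S|$, so it equals $P$ as a polynomial. Comparing the parts of degree $e$ gives $x_1^e+\dots+x_m^e=\sum_{j\le r}Q_jR_j$, where the $Q_j$ and $R_j$ are zero or homogeneous of positive degree. Their common zeros over $\overline{\F}_p$ form a non-empty variety of codimension at most $2r$. All partial derivatives of the left-hand side vanish on it, so it consists of the origin alone. Hence $r\ge m/2$.
\end{proof}

The same polynomials show that Corollary \ref{size corollary} is sharp. Let $2\le s\le p/3$ and $e=\min(d,s-1)$. By averaging, some interval of $s$ consecutive residues contains $x^e$ for at least $s$ values of $x$. Let $S$ consist of $s$ of these values. Then $x^e$ is not constant on $S$, and its bias has modulus at least $\cos(\pi s/p)\ge\exp(-O(s^2/p^2))$.

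They also show that the bound on $|J|$ in Theorem \ref{structure theorem} is sharp when $\e>p^{-1/C_d}$. In that range $r=0$, and $f(x_1)+\dots+f(x_m)$ becomes constant only when all $m$ variables are fixed.

Finally, the bound on $r$ cannot be improved by fixing more variables, as long as their number is independent of $n$. Let $P=\sum_{j\le m}l_{j,1}\cdots l_{j,d}$, where the $l_{j,a}$ are sums of $N$ variables each and no variable is used twice. As $N\to\infty$ these forms become jointly uniform, so the bias tends to a limit of at least $p^{-m}$. Thus we may take $\e=p^{-2m}$ for large $N$. Suppose that the conclusion of Theorem \ref{structure theorem} holds with some $r$ and with $|J|<N$, and choose one variable outside $J$ from each $l_{j,a}$. The coefficients of $P$ on these variables form a diagonal tensor of order $d$ and geometric rank $m$. Reducing a polynomial of degree at most $d$ does not change its multilinear terms of degree $d$, and each $d$-product contributes partition rank at most $2^d$ to this tensor. So $r\ge2^{-d}m=2^{-d-1}\log_p(1/\e)$.

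\section{Open problems}\label{open section}

The main case that we have not settled is that of small characteristic. The following statement would contain both Conjecture 7.1 and Conjecture 7.3 of \cite{GK}. Only finitely many pairs $(p,S)$ are involved for each $d$, so the dependence on them plays no role.

\begin{conjecture}
If $p\le d$, $P$ has degree at most $d$ and $|\bias_SP|\ge\e$, then $\rk_SP\le C_d\log(1/\e)$.
\end{conjecture}

Theorem \ref{completion theorem} holds in every characteristic, and for odd $p$ the only step of our proof that fails is the division by $k!$ in \eqref{top part}. The difficulty is a real one. The coefficient tensor of the elementary symmetric polynomial of degree $p$ has essential partition rank $1$, yet the rank of that polynomial on $\{0,1\}^n$ is unbounded. Indeed, by Ramsey's theorem the factors in a short decomposition could be made symmetric by restricting to a subset of the variables. Every multilinear coefficient of degree $p$ would then be a sum of multiples of binomial coefficients $\binom pa$ with $0<a<p$, and so would vanish.

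Theorem \ref{main theorem} is optimal for the class of polynomials of degree at most $d$, but for a given alphabet the extremal polynomial $f$ may have smaller degree. So a finer question remains.

\begin{question}
Given $S$, what is the best constant in Theorem \ref{main theorem} for polynomials whose reduced form has degree exactly $d$? Is it attained, up to a factor depending on $d$, by sums of disjoint copies of a polynomial in boundedly many variables?
\end{question}

We have made no attempt to optimize $C_d$, and we do not know how fast it must grow with $d$.

\end{document}
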